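\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\fa{{\mathfrak a}}\def\fe{{\mathfrak e}}\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}\def\fm{{\mathfrak m}}\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}\def\fq{{\mathfrak q}}\def\fs{{\mathfrak s}}
\def\ft{{\mathfrak t}}
\def\cL{\mathcal L}\def\cM{\mathcal M}\def\cW{\mathcal W}
\def\<{\langle}\def\>{\rangle}
\def\LC{^{\mathrm{LC}}}
\def\SU{\mathrm{SU}}\def\SO{\mathrm{SO}}
\def\adt{\widetilde{\mathrm{ad}}}
\def\At{\tilde{\hat A}}\def\Lt{\tilde{\hat L}}
\def\gm{{}^{\gamma\!}}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Sym}{Sym}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
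\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\begin{document}

\title{Spectral flow and eta invariants of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We evaluate the spectral flow term in Goette's formula for the
$\eta$-invariants of twisted Dirac operators on normal homogeneous
spaces~$G/H$. To this end, we determine all harmonic spinors of these
operators. We also treat the odd signature operator. Two examples with
$\rk G-\rk H=5$ show that the terms left in our formulas cannot be omitted.
\end{abstract}
\maketitle

Secondary invariants like those of Eells-Kuiper and Kreck-Stolz are built
from the $\eta$-invariants of~\cite{APS}. For a quotient~$M=G/H$ of compact
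Lie groups, one would like to read off these $\eta$-invariants from the roots
of~$G$ and~$H$, without knowing any eigenvalues.

The main theorem of Goette's paper~\cite{G3}, which builds on~\cite{G1}
and~\cite{G2}, achieves this up to a local term and an integer. It writes the
$\eta$-invariant of a twisted Dirac operator~$D^\kappa$ as a sum over the Weyl
group, plus a Chern-Simons integral, plus the spectral flow from the cubic
Dirac operator~$\tilde D^\kappa$ to~$D^\kappa$. The last term is left as a sum
of signatures of matrices, indexed by the irreducible representations of~$G$.
There is no spectral flow for symmetric spaces or for the untwisted
operator~\cite{G1}. In other cases one has had to estimate small eigenvalues
for one space at a time, see~\cite[Section~2.3]{G4}. For the odd signature
operator, this was carried out on the Berger space in~\cite{GKS}, and recently
on the Aloff-Wallach spaces in~\cite{Al}.

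In this article we compute the spectral flow for all~$G/H$, all normal metrics
and all~$\kappa$. It can be absorbed into the Weyl sum, so the third term
disappears. In the following summary, $\hat A(z)=\frac{z/2}{\sinh(z/2)}$, and
the remaining notation is that of section~\ref{HomSect}.

\begin{thm}[see Theorem~\ref{MainThm} below]
Let~$G\supset H$ be compact connected Lie groups, and let~$M=G/H$ be
odd-dimensional with a normal metric. Let~$D^\kappa$ be the Riemannian Dirac
operator twisted by the $\fh$-representation of highest weight~$\kappa$. Then
$$\eta(D^\kappa)=I^\kappa(0)
 +2\int_M\At\bigl(TM,\nabla^0,\nabla\LC\bigr)\,\ch\bigl(V^\kappa M,\nabla^0\bigr)
 \quad\in\R\;,$$
where~$I^\kappa=0$ unless~$\rk G=\rk H+1$, in which case
\begin{multline*}
 I^\kappa=\frac2{\pi_G}\,A_G\Biggl(\frac1\delta\,\biggl(
 \frac{e^{\alpha_+-\frac\delta2}+e^{\alpha_-+\frac\delta2}}2\,\hat A(\delta)
 \prod_{\beta\in\Delta_G^+}\hat A(\beta)\\
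 -e^{\kappa+\rho_H}\prod_{\beta\in\Delta_G^+}\hat A(\beta_\fs)\biggr)\Biggr)\;.
\end{multline*}
Here the weights~$\mu\in\rho_G+\hat T$ that restrict to~$\kappa+\rho_H$ form an
arithmetic progression with difference~$\delta$, and~$\alpha_-$, $\alpha_+$ are
the last one where
$$m(\mu)=\<\mu,\delta\>
 +\frac14\sum_{\beta\in\Delta_G^+}\sign\<\beta,\mu\>\,\<\beta,\delta\>$$
is negative and the first one where it is positive.
\end{thm}

The same formula holds for the infinitesimally equivariant $\eta$-invariant.
It rests on a description of the kernel of~$D^\kappa$ that is valid in every
dimension and every corank~$r=\rk G-\rk H$: the kernel is zero or consists
of~$2^{[r/2]}$ copies of one explicit irreducible representation
(Corollary~\ref{HarmCor}). For the cubic operator, results of this kind are due
to Slebarski~\cite{Sl}, Kostant~\cite{Ko} and Landweber~\cite{L} if~$r=0$;
for~$r>0$ see~\cite{G1} and~\cite{MZ}. If~$r=0$, the kernel does not change
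between~$\tilde D^\kappa$ and~$D^\kappa$; for this case see
Afentoulidis-Almpanis~\cite{AA}. If~$r>0$ it does change, and the new point is
to find out exactly where.

For the odd signature operator~$B$, Theorem~\ref{BThm} replaces the equivariant
spectral flow by one constant~$\tau$. If~$r=1$, we express~$\tau$ by root data.
The Kreck-Stolz invariant is then given by root data alone, with no integral
left (Corollary~\ref{KSCor}).

One might hope that~$\eta(D^\kappa)$ and~$\tau$ simply vanish for~$r>1$. We
disprove both statements for~$r=5$. We do not obtain a root-theoretic expression
for the Chern-Simons term, which remains the integral of an invariant form. Nor
do we have one for~$\tau$ if~$r=5,9,\dots$ and~$\dim M\equiv3\bmod4$; there,
$\tau$ is the signature of a single matrix.

The idea of the proof is the following. Suppose that a vector lies in the kernel
of an operator between~$\tilde D^\kappa$ and~$D^\kappa$. The maximal torus
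of~$G$ does not commute with this operator, but we can still form the mean
values of the weights that occur in the vector. An anticommutator gives a linear
relation between these mean values, and Kostant's formula for the square of the
cubic operator gives a quadratic inequality. Together they force the mean values
to be extremal weights. On the corresponding subspace, the whole family of
operators is Clifford multiplication by an explicit vector.

Section~\ref{EtaSect} collects what we need from~\cite{G1}, \cite{G2}
and~\cite{G3}. The main theorem is proved in section~\ref{FlowSect}.
Section~\ref{SignSect} deals with the odd signature operator, and
section~\ref{ExSect} contains the examples.

\section{Equivariant \texorpdfstring{$\eta$}{eta}-invariants}\label{EtaSect}

This section fixes notation and recalls known results in the form in which we
use them.

\subsection{Homogeneous spaces}\label{HomSect}
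Let~$H\subset G$ be compact connected Lie groups with maximal
tori~$S\subset T$. Fix an invariant scalar product on~$\fg$, and give~$M=G/H$
the induced metric and an orientation. Put~$\fm=\fh^\perp$
and~$\fa=\ft\cap\fs^\perp$. Since~$\fs$ is maximal abelian in~$\fh$, we
have~$\fa\subset\fm$. The numbers~$n=\dim M$ and~$r=\dim\fa$ have the same
parity.

Let~$\hat T\subset i\ft^*$ be the weight lattice of~$T$. We give~$i\ft^*$ the
induced positive definite scalar product and
write~$\mu=\mu_\fs+\mu_\fa\in i\fs^*\oplus i\fa^*$. Functions on~$\fs$ are
extended to~$\ft$ by orthogonal projection. Choose positive roots such
that~$\Delta_G^+=\Phi_H\mathbin{\dot\cup}\Phi$, where restriction maps~$\Phi_H$
bijectively onto~$\Delta_H^+$. Let~$\rho_G$ be the half sum and~$\pi_G$ the
product of the positive roots, and
put~$A_G(f)=\sum_{w\in W_G}\sign(w)\,f\circ w$. Define~$\rho_H$, $\pi_H$
and~$A_H$ in the same way.

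We orient~$\fg/\ft$ and~$\fh/\fs$ by the complex structures for which the
weights are the positive roots. Then~$\fm\oplus\fh/\fs\cong\fg/\ft\oplus\fa$
orients~$\fa$. If~$r=1$, let~$\delta\in\hat T$ be the weight for
which~$e^\delta\colon T/S\to\mathrm U(1)$ is an orientation preserving
isomorphism. Every element of~$W_H$ is the restriction of some~$w\in W_G$
with~$w\fs=\fs$, see~\cite[Section~2.3]{G3}. If~$r=1$, $w\fs=\fs$ and~$h$ is an
odd function, then~$\delta\circ w=\pm\delta$ gives
\begin{equation}\label{WeylEq}
 A_G\bigl((\varphi\circ w)\,h(\delta)\bigr)
 =\det(w|_\fs)\,A_G\bigl(\varphi\,h(\delta)\bigr)\;.
\end{equation}

Let~$\fn\subset\fg$ be a subspace with orthonormal basis~$(e_j)$ and spinor
module~$\Sigma_\fn$, where~$c(x)^2=-|x|^2$ and~$c_j=c(e_j)$. For a unitary
$\fg$-module~$V$, define operators on~$V\otimes\Sigma_\fn$ by
$$\adt_{\fn,X}=\frac14\sum_{j,k}\<[X,e_j],e_k\>\,c_jc_k\;,\quad
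 C_\fn=\frac13\sum_jc_j\,\adt_{\fn,e_j}\;,\quad
 K_\fn=\sum_je_j\otimes c_j+C_\fn\;.$$
Both~$C_\fn$ and~$K_\fn$ are selfadjoint. Let~$V^\gamma$ be the irreducible
module of highest weight~$\gamma$, and let~$V=V^{\gamma*}$. If~$\fn^\perp$ is
the Lie algebra of a closed connected subgroup~$L$, then~$K_\fn$ commutes
with~$\fn^\perp$. On the isotypical component of type~$V^{\lambda*}$, one has
\begin{equation}\label{KostantEq}
 K_\fn^2=|\gamma+\rho_G|^2-|\lambda+\rho_L|^2
\end{equation}
by~\cite{Ko} or~\cite{G1}. For~$\gamma=0$, this computes~$C_\fn^2$.

Write~$\Sigma=\Sigma_\fm$. We call a dominant weight~$\kappa$ of~$\fh$
{\em admissible\/} if~$\Sigma\otimes V^\kappa$ integrates to~$H$. The space of
sections of~$G\times_H(\Sigma\otimes V^\kappa)$ is then the completed sum of the
spaces~$V^\gamma\otimes(V^{\gamma*}\otimes\Sigma\otimes V^\kappa)^H$
for~$\gamma\in\hat G$. An equivariant operator~$D$ acts on them
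as~$1\otimes\gm D$. We identify the second factor with
$$\cM=\bigl\{\,\text{$\fh$-lowest weight vectors of weight~$-\kappa$
 in~$V^{\gamma*}\otimes\Sigma$}\,\bigr\}\;.$$
Slebarski's family of Dirac operators~$D^{t,\kappa}$ is given by
\begin{equation}\label{FamilyEq}
 \gm D^{t,\kappa}=(K_\fm+u\,C_\fm)|_\cM\;,\qquad u=3t-1\;,
\end{equation}
see~\cite[Section~1.2]{G3}. The cubic operator
is~$\tilde D^\kappa=D^{1/3,\kappa}$. The Riemannian
operator~$D^\kappa=D^{1/2,\kappa}$ belongs to the Levi-Civita
connection~$\nabla\LC$ on~$TM$ and the reductive connection~$\nabla^0$ on the
locally defined bundle~$V^\kappa M$.

\subsection{Fourier expansion}
Let~$D$ be an equivariant selfadjoint operator of Dirac type on~$M$. Its
equivariant $\eta$-invariant~$\eta_g(D)$ is the value at~$s=0$ of the
continuation of~$\eta_g(D,s)=\tr\bigl(g\sign(D)|D|^{-s}\bigr)$. For a Hermitian
matrix, $\eta$ denotes the signature. Let~$G_0\subset G$ be the open set of
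elements without fixpoints on~$M$, and let~$T_0$ be the set of regular elements
of~$T\cap G_0$. If~$r>0$, then~$T_0$ is dense in~$T$.

\begin{Lemma}\label{FourierLem}
The function~$g\mapsto\eta_g(D)$ is smooth on~$T_0$, and its product
with~$A_G(e^{\rho_G})$ agrees there with the
distribution~$\sum_\gamma\eta(\gm D)\,A_G(e^{\gamma+\rho_G})$.
\end{Lemma}

\begin{proof}
The operators~$\sign(D)|D|^{-s}$ form an entire family of pseudodifferential
operators. Their kernels are smooth off the diagonal, so~$\eta_g(D,s)$ is smooth
in~$g\in G_0$ and entire in~$s$. For~$\varphi\in C_c^\infty(G_0)$
and~$\Re s\gg0$,
$$\int_G\varphi(g)\,\eta_g(D,s)\,dg
 =\sum_\gamma\tr\bigl(\sign(\gm D)|\gm D|^{-s}\bigr)\int_G\varphi\,\chi_G^\gamma\;.$$
The last integrals decay rapidly in~$\gamma$, so the right hand side is entire,
too. Now put~$s=0$ and use Weyl's character and integration formulas.
\end{proof}

\subsection{The infinitesimal \texorpdfstring{$\eta$}{eta}-invariant}
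Let~$n$ be odd. Clifford multiplication is normalised so that the index theorem
of~\cite{APS} has the boundary term~$-\frac{\eta+h}2$ when boundaries are
oriented as in Stokes' theorem. Let~$X_M$ be the Killing field with
flow~$e^{-tX}$, and let~$d_X=d-2\pi i\,\iota_{X_M}$. We call~$X\in\ft$
{\em generic\/} if it is regular and lies in no~$w\fs$ with~$w\in W_G$.
Then~$X_M$ has no zeros. With~$\vartheta_X=\frac1{2\pi i}\<X_M,\,\cdot\,\>$, the
form~$\Theta_X=\vartheta_X/d_X\vartheta_X$ satisfies~$d_X\Theta_X=1$, hence
\begin{equation}\label{StokesEq}
 \int_M\Theta_X\,d_X\beta=\int_M\beta\qquad\text{for all $X$-invariant forms~$\beta$.}
\end{equation}

Let~$D$ be the Dirac operator of an equivariant Clifford module~$\mathcal E$
whose connection is compatible with~$\nabla\LC$. The infinitesimally
equivariant $\eta$-invariant~$\eta_X(D)$ of~\cite{G2} is an invariant formal
power series on~$\fg$ with constant term~$\eta(D)$. We only need the following
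property.

\begin{Theorem}[{\cite[Theorem~0.5]{G2}}]\label{CompThm}
As Laurent series along each generic ray,
$$\eta_X(D)=\eta_{e^{-X}}(D)+2\int_M\Theta_X\,\hat A_X\bigl(TM,\nabla\LC\bigr)
 \,\ch_X(\mathcal E/\mathcal S)\;.$$
\end{Theorem}

A $W_H$-invariant power series~$f$ on~$\fs$ defines an equivariant Chern-Weil
form~$f_X$ of the reductive connection on~$G\to M$. Here weights correspond to
first Chern forms, so~$f_X$ has degree zero part~$f(-X)$ at~$eH$ if~$X\in\fs$.
Choose~$\varphi$ with~$A_H(\varphi)=\pi_Hf$, for
instance~$\varphi=\pi_Hf/\#W_H$, and put
\begin{equation}\label{JDef}
 J(f)=\frac1{\pi_G}\,A_G\Bigl(\frac\varphi\delta\Bigr)\quad\text{if~$r=1$,}
 \qquad J(f)=0\quad\text{if~$r>1$.}
\end{equation}
By~\eqref{WeylEq}, the choice of~$\varphi$ does not matter. The next statement
is Goette's formula for the Bott localisation defect~\cite[Section~2.3]{G3}. We
include a proof because we need it for all~$f$, and to fix the sign.

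\begin{Proposition}\label{BottProp}
For generic~$X$, we have~$\int_M\Theta_X\,f_X=-J(f)(-X)$.
\end{Proposition}

\begin{proof}
Let~$\varphi_X$ be the Chern-Weil form of~$\varphi$ on~$G/S=G\times_H(H/S)$. It
is the Chern-Weil image of the corresponding $H$-equivariant form on~$H/S$,
whose integral is~$A_H(\varphi)/\pi_H=f$ by localisation. Thus the fibre
integral of~$\varphi_X$ is~$f_X$, see~\cite[Chapter~7]{BGV}
and~\cite[Section~2.2]{G3}, and we have to
compute~$\int_{G/S}\Theta_X\varphi_X$. We may replace~$\Theta_X$ by any
$X$-invariant odd form~$\Theta'$ with~$d_X\Theta'=1$,
since~$\Theta_X-\Theta'=d_X(\Theta'\Theta_X)$.

Choose a torus~$S\subset S'\subset T$ with~$S'/S\cong\mathrm U(1)$. Then~$G/S$
bounds the disc bundle~$N=G\times_{S'}D^2$. The form~$\varphi_X$ is pulled back
from~$G/T$, so it extends to an equivariantly closed form on~$N$ with no
component of top degree. By the localisation formula with boundary~\cite{Ka},
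$\int_{G/S}\Theta_X\varphi_X$ is minus the contribution of the zeros of~$X_N$.
If~$r>1$, there are no zeros for almost all~$X$, which suffices by continuity.
If~$r=1$, the zeros are the points of~$W_G\subset G/T\subset N$. The tangential
weights at~$eT$ are~$\delta$ and the positive roots, so the zeros
contribute~$J(f)(-X)$.
\end{proof}

\begin{Remark}
With our orientations, this expression, and hence the Weyl sum in the main
theorem, has the opposite overall sign to the one printed in the arXiv version
of~\cite{G3}. Our signs reproduce the result of~\cite{GKS}, see
section~\ref{SevenSect}.
\end{Remark}

The form~$\hat A_X(TM,\nabla^0)\ch_X(V^\kappa M,\nabla^0)$ belongs to the
series~$f^\kappa=\chi_H^\kappa\prod_{\beta\in\Phi}\hat A(\beta_\fs)$, for which
we can take~$\varphi=e^{\kappa+\rho_H}\prod_{\beta\in\Delta_G^+}\hat A(\beta_\fs)$.
The Chern-Simons form~$\At_X$
satisfies~$d_X\At_X=\hat A_X(TM,\nabla\LC)-\hat A_X(TM,\nabla^0)$. So
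Theorem~\ref{CompThm}, Proposition~\ref{BottProp} and~\eqref{StokesEq} give
\begin{multline}\label{CompEq}
 \eta_X(D^\kappa)=\eta_{e^{-X}}(D^\kappa)-2J(f^\kappa)(-X)\\
 +2\int_M\At_X\bigl(TM,\nabla^0,\nabla\LC\bigr)\,\ch_X\bigl(V^\kappa M,\nabla^0\bigr)\;.
\end{multline}

\section{The spectral flow}\label{FlowSect}

We compute the kernel and the signature of every matrix~$\gm D^{t,\kappa}$
with~$0<t<\frac23$, and then sum over~$\gamma$. Until section~\ref{EvalSect},
the dimension of~$M$ is arbitrary.

\subsection{Reduction to the maximal torus}
Fix~$\gamma$ and an admissible~$\kappa$. Put~$\sigma=\kappa+\rho_H$ and
$$\cL=\{\,\mu\in\rho_G+\hat T\mid\mu_\fs=\sigma\,\}\;,\qquad
 \cL_\gamma=\cL\cap W_G(\gamma+\rho_G)\;.$$
The sets~$\cL_\gamma$ partition the regular elements of~$\cL$.
For~$\mu\in i\ft^*$, let
$$\rho(\mu)=\frac12\sum_{\beta\in\Delta_G^+}\sign\<\beta,\mu\>\,\beta
 \qquad\text{and}\qquad\mu^t=\mu+(3t-1)\,\rho(\mu)\;,$$
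where~$\sign0=0$. If~$\mu=w(\gamma+\rho_G)$, then~$\mu^t=w(\gamma+3t\rho_G)$,
and we write~$\sign(\mu)=\sign(w)$. Because the sign function is monotone,
\begin{equation}\label{MonoEq}
 \<\rho(\mu)-\rho(\mu'),\mu-\mu'\>\ge0\qquad\text{for all~$\mu$, $\mu'$.}
\end{equation}

Let~$\fp=\fh\cap\fs^\perp$ and~$\fq=\ft^\perp$, so that
$$\fe=\fs^\perp=\fm\oplus\fp=\fq\oplus\fa\;.$$
These splittings correspond to the fibrations of~$G/S$ over~$G/H$ and~$G/T$ used
in~\cite{G1}. Let~$s_0\in\Sigma_\fp$ be a unit vector of weight~$-\rho_H$, and
let~$\omega_\fp$ be the grading of~$\Sigma_\fp$ with~$\omega_\fp s_0=s_0$. We
take~$\Sigma_\fe=\Sigma\otimes\Sigma_\fp$, where~$x\in\fm$ acts
as~$c(x)\otimes\omega_\fp$.

Let~$\cW(\lambda,\nu)\subset V^{\gamma*}\otimes\Sigma_\fe$ be the subspace on
which each~$X\in\ft$ acts by~$-\lambda(X)$ in the first factor, and on
which~$\adt_{\fe,X}=\adt_{\fq,X}$ equals~$-\nu(X)$. Here~$\lambda$ is a weight
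of~$V^\gamma$, and~$\nu=\frac12\sum_{\beta\in\Delta_G^+}\pm\beta$.
Thus~$\lambda$ and~$\nu$ lie in the convex hulls of~$W_G\gamma$
and~$W_G\rho_G$. Any two points~$\lambda$, $\nu$ of these hulls satisfy
\begin{equation}\label{ConvexEq}
 |\lambda|\le|\gamma|\;,\qquad\<\lambda,\nu\>\le\<\gamma,\rho_G\>\;,\qquad
 |\nu|\le|\rho_G|\;.
\end{equation}
Since~$\rho_G$ is regular, equality holds throughout if and only
if~$(\lambda,\nu)=(w\gamma,w\rho_G)$ for some~$w\in W_G$. The
space~$\cW(w\gamma,w\rho_G)$ has dimension~$2^{[r/2]}$. We denote it
by~$\cW_\mu$, where~$\mu=w(\gamma+\rho_G)$. Finally, let
$$\cW=\bigoplus_{(\lambda+\nu)_\fs=\sigma}\cW(\lambda,\nu)\;\supset\;\cM\otimes s_0$$
be the $\fs$-weight space of weight~$-\sigma$.

For~$\mu\in i\ft^*$, put~$\hat c(\mu)=-\sum_j\mu(e_j)\,c_j$, summed over an
orthonormal basis of~$\fa$. This operator is selfadjoint, preserves
each~$\cW(\lambda,\nu)$, and has square~$|\mu_\fa|^2$. Sorting the terms
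of~$K_\fe$ and~$C_\fe$ according to the two splittings, and
using~$[\fp,\fp]\perp\fm$ and~$[\fa,\fa]=0$, we get
\begin{equation}\label{SplitEq}
 \begin{aligned}
 K_\fe&=K_\fm+K_\fp=K_\fq+\hat c(\lambda+\nu)\;,\\
 C_\fe&=C_\fm+K'_\fp=C_\fq+\hat c(\nu)
 \end{aligned}
 \qquad\text{on~$\cW(\lambda,\nu)$.}
\end{equation}
Here~$K_\fp$ and~$K'_\fp$ are formed with the
$\fh$-modules~$V^{\gamma*}\otimes\Sigma$ and~$\Sigma$, respectively, and both
anticommute with~$\omega_\fp$. All operators in~\eqref{SplitEq} preserve~$\cW$.
In each of the four sums the two summands anticommute, because the first one is
odd in the Clifford variables and commutes with~$\fh$ or~$\ft$, respectively.

The following lemma is the algebraic form of the computation in~\cite{G1}.

\begin{Lemma}\label{CubicLem}
We have~$\eta(\gm\tilde D^\kappa)
=\sum_{\mu\in\cL_\gamma}\eta\bigl(\hat c(\mu)|_{\cW_\mu}\bigr)$.
\end{Lemma}

\begin{proof}
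Let~$P$, $Q$ be anticommuting Hermitian matrices, and let~$\omega$ be a unitary
involution that anticommutes with~$P$ and commutes with~$Q$. Then~$\omega P$
anticommutes with~$P+Q$ and is invertible on~$(\ker P)^\perp$.
Hence~$\eta(P+Q)=\eta(Q|_{\ker P})$.

We apply this to~$K_\fe|_\cW$ in two ways. First take~$P=K_\fq$, with~$\omega$
the normalised volume element of~$\fq$. By~\eqref{KostantEq}
and~\eqref{ConvexEq}, the kernel of~$K_\fq$ is the sum of all~$\cW_\mu$, so its
kernel on~$\cW$ is~$\bigoplus_{\mu\in\cL_\gamma}\cW_\mu$. This gives the right
hand side.

Now take~$P=K_\fp$ and~$\omega=\omega_\fp$. For each irreducible
summand~$V^{\kappa'*}$ of~$V^{\gamma*}\otimes\Sigma$, the same argument for~$H$
shows that the kernel of~$K_\fp$ on~$V^{\kappa'*}\otimes\Sigma_\fp$ is the sum
of the lines of weights~$-w(\kappa'+\rho_H)$, $w\in W_H$. As~$\sigma$ is
strictly dominant, such a line lies in~$\cW$ only if~$w=1$
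and~$\kappa'=\kappa$. So the kernel on~$\cW$ is~$\cM\otimes s_0$, which gives
the left hand side.
\end{proof}

\subsection{Harmonic spinors}
The next proposition is the main step. The anticommutator in its proof is
familiar from the Dirac families of~\cite{FHT}.

\begin{Proposition}\label{KeyProp}
Let~$0<t<\frac23$. If~$\gm D^{t,\kappa}$ has a kernel, then~$(\mu^t)_\fa=0$ for
some~$\mu\in\cL_\gamma$.
\end{Proposition}

\begin{proof}
Let~$u=3t-1\in(-1,1)$, and let~$v\in\cM$ be a unit vector
with~$(K_\fm+uC_\fm)v=0$. Decompose~$\psi=v\otimes s_0$ into its
components~$\psi_{\lambda,\nu}\in\cW(\lambda,\nu)$, and form the mean values
$$\bar\lambda=\sum\|\psi_{\lambda,\nu}\|^2\,\lambda\qquad\text{and}\qquad
 \bar\nu=\sum\|\psi_{\lambda,\nu}\|^2\,\nu\;.$$
They satisfy~\eqref{ConvexEq}, and~$(\bar\lambda+\bar\nu)_\fs=\sigma$.

For~$x\in\fa\subset\fm$, the Clifford relations give
$$(K_\fm+uC_\fm)\,c(x)+c(x)\,(K_\fm+uC_\fm)
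 =-2\bigl(x\otimes1+(1+u)\,\adt_{\fm,x}\bigr)$$
on all of~$V^{\gamma*}\otimes\Sigma$. The left hand side has expectation value
zero in~$v$. Because~$x\perp[\fp,\fp]$, the
difference~$\adt_{\fe,x}-\adt_{\fm,x}$ is a sum of products~$c(y)c(z)$
with~$y\in\fm$ and~$z\in\fp$. It anticommutes with~$\omega_\fp$, so it has
expectation value zero in~$\psi$. We conclude that
\begin{equation}\label{LinearEq}
 \bigl(\bar\lambda+(1+u)\,\bar\nu\bigr)_\fa=0\;,\qquad\text{hence}\qquad
 |\sigma|^2=|\bar\lambda+\bar\nu|^2-u^2\,|\bar\nu_\fa|^2\;.
\end{equation}

By~\eqref{SplitEq} we have~$C_\fm^2\le C_\fe^2$, and by~\eqref{KostantEq},
$C_\fe^2$ acts on~$\cW(\lambda,\nu)$ as~$|\rho_G|^2-|\nu_\fs|^2$.
Using~\eqref{KostantEq} for~$K_\fm$ and the convexity of the squared norm, we
obtain
$$|\gamma+\rho_G|^2-|\sigma|^2=\|K_\fm v\|^2=u^2\,\|C_\fm v\|^2
 \le u^2\bigl(|\rho_G|^2-|\bar\nu_\fs|^2\bigr)\;.$$
Inserting~\eqref{LinearEq} turns this into
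$$\bigl(|\gamma|^2-|\bar\lambda|^2\bigr)
 +2\bigl(\<\gamma,\rho_G\>-\<\bar\lambda,\bar\nu\>\bigr)
 +(1-u^2)\bigl(|\rho_G|^2-|\bar\nu|^2\bigr)\le0\;.$$
Since~$u^2<1$, equality holds throughout~\eqref{ConvexEq}.
Therefore~$(\bar\lambda,\bar\nu)=(w\gamma,w\rho_G)$ for some~$w$.
Then~$\mu=\bar\lambda+\bar\nu$ lies in~$\cL_\gamma$, and~$(\mu^t)_\fa=0$
by~\eqref{LinearEq}.
\end{proof}

Conversely, this condition for one parameter determines the whole family.

\begin{Lemma}\label{CrossLem}
Assume that~$(\mu^{t_0})_\fa=0$ for some~$\mu\in\cL_\gamma$ and some~$t_0>0$.
Then~$\cL_\gamma=\{\mu\}$ and~$\cM\otimes s_0=\cW_\mu$,
and~$\gm D^{t,\kappa}=\hat c(\mu^t)|_{\cW_\mu}$ for all~$t$.
\end{Lemma}

\begin{proof}
Write~$\mu=w(\gamma+\rho_G)$. The weight~$\zeta=w(\gamma+3t_0\rho_G)$ is regular
and lies in~$i\fs^*$. Among all pairs~$(\lambda,\nu)$, the
function~$\<\lambda+\nu,\zeta\>$ takes its maximum only at~$(w\gamma,w\rho_G)$.
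It depends only on~$(\lambda+\nu)_\fs$, so~$\cW=\cW_\mu$
and~$\cL_\gamma=\{\mu\}$.

Roots of~$H$ are restrictions of roots of~$G$, so~$\zeta$ also defines a system
of positive roots of~$H$, with half sum~$\rho'_H$ say. We have just seen
that~$-\sigma$ is the unique $\fs$-weight
of~$(V^{\gamma*}\otimes\Sigma)\otimes\Sigma_\fp$ on
which~$\<\,\cdot\,,\zeta\>$ is minimal. Hence~$\cW=\cM'\otimes s'$,
where~$s'\in\Sigma_\fp$ has weight~$-\rho'_H$, and~$\cM'$ is a weight space
consisting of lowest weight vectors for the new system. Thus~$\sigma-\rho'_H$ is
dominant and~$\sigma$ is strictly dominant for that system, which must therefore
be~$\Delta_H^+$. This proves~$\cW=\cM\otimes s_0$.

The operators~$K_\fp$ and~$K'_\fp$ preserve this space and anticommute
with~$\omega_\fp$, so they vanish on it. The operators~$K_\fq$ and~$C_\fq$
vanish on~$\cW_\mu$ by~\eqref{KostantEq}. Now~\eqref{SplitEq}
gives~$K_\fm+uC_\fm=\hat c(\mu+u\,w\rho_G)=\hat c(\mu^t)$.
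\end{proof}

If~$r=1$, then~$\hat c(\delta)/|\delta|$ is up to sign the normalised volume
element of~$\fq$. It therefore acts on the line~$\cW_\mu$
as~$\varepsilon\sign(\mu)$, where~$\varepsilon=\pm1$ is independent of~$\mu$,
$\gamma$ and~$\kappa$. The proof of Theorem~\ref{MainThm} will show
that~$\varepsilon=-1$.

\begin{Theorem}\label{FlowThm}
Let~$0<t<\frac23$.
\begin{enumerate}
\item The kernel of~$\gm D^{t,\kappa}$ has dimension~$2^{[r/2]}$
if~$(\mu^t)_\fa=0$ for some~$\mu\in\cL_\gamma$, and it is zero otherwise.
\item If~$r\ne1$, then~$\eta(\gm D^{t,\kappa})=0$. If~$r=1$, then
$$\eta\bigl(\gm D^{t,\kappa}\bigr)
 =\varepsilon\sum_{\mu\in\cL_\gamma}\sign(\mu)\,\sign\<\mu^t,\delta\>\;.$$
\end{enumerate}
\end{Theorem}

\begin{proof}
Part~(1) follows from Proposition~\ref{KeyProp} and Lemma~\ref{CrossLem}.
For~(2), we claim that
$$\eta\bigl(\gm D^{t,\kappa}\bigr)
 =\sum_{\mu\in\cL_\gamma}\eta\bigl(\hat c(\mu^t)|_{\cW_\mu}\bigr)\;.$$
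If Lemma~\ref{CrossLem} applies, this is clear. Otherwise, all matrices on both
sides are invertible for~$0<t<\frac23$ by Proposition~\ref{KeyProp}. Then both
sides are constant, and they agree at~$t=\frac13$ by Lemma~\ref{CubicLem}.

For~$r=1$, the claim is the stated formula. For~$r=0$ we have~$\hat c=0$.
For~$r\ge2$, the operator~$\hat c(\mu^t)$ anticommutes with~$c(x)$ for some unit
vector~$x\in\fa$, so its signature on~$\cW_\mu$ vanishes.
\end{proof}

\begin{Corollary}\label{HarmCor}
There is at most one~$\gamma\in\hat G$ such that
$$\bigl(w(\gamma+\rho_G)\bigr)_\fs=\kappa+\rho_H\qquad\text{and}\qquad
 \bigl(w(\gamma+\tfrac32\rho_G)\bigr)_\fa=0$$
for some~$w\in W_G$. If there is one, then~$\ker D^\kappa$ consists
of~$2^{[r/2]}$ copies of~$V^\gamma$. Otherwise~$D^\kappa$ is invertible.
\end{Corollary}

\begin{proof}
Only uniqueness remains to be shown. Suppose
that~$(\mu+\frac12\rho(\mu))_\fa$ vanishes for two elements~$\mu$, $\mu'$
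of~$\cL$. Since~$\mu-\mu'\in i\fa^*$, we
get~$|\mu-\mu'|^2+\frac12\<\rho(\mu)-\rho(\mu'),\mu-\mu'\>=0$. So~$\mu=\mu'$
by~\eqref{MonoEq}.
\end{proof}

\subsection{Evaluation of \texorpdfstring{$\eta$}{eta}-invariants}\label{EvalSect}
Let~$r=1$. Because~$\kappa$ is admissible and~$(\rho_G)_\fs$ is a weight
of~$\Sigma\otimes\Sigma_\fp$, the difference~$\sigma-(\rho_G)_\fs$ is a weight
of~$S$. It extends to~$T$, so~$\cL$ is a coset of~$\Z\delta$. The function
$$m(\mu)=\bigl\<\mu+\tfrac12\rho(\mu),\delta\bigr\>$$
of the introduction increases strictly along~$\cL$ by~\eqref{MonoEq}, and it is
unbounded in both directions. Let~$\alpha_-$ be the last element with~$m<0$
and~$\alpha_+$ the first element with~$m>0$. Put
$$E^\kappa=\tfrac12\bigl(e^{\alpha_+-\frac\delta2}+e^{\alpha_-+\frac\delta2}\bigr)\;.$$
The two exponents agree unless~$m$ has a zero on~$\cL$. Define
\begin{equation}\label{IDef}
 I^\kappa=\frac2{\pi_G}\,A_G\Biggl(\frac1\delta\,\biggl(E^\kappa\,\hat A(\delta)
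 \prod_{\beta\in\Delta_G^+}\hat A(\beta)
 -e^\sigma\prod_{\beta\in\Delta_G^+}\hat A(\beta_\fs)\biggr)\Biggr)\;.
\end{equation}
The inner bracket vanishes on~$\fs$, and alternating series are divisible
by~$\pi_G$. So~$I^\kappa$ is a $W_G$-invariant power series. For~$r>1$, we
put~$I^\kappa=0$.

\begin{Theorem}\label{MainThm}
Let~$M=G/H$ be odd-dimensional and let~$\kappa$ be admissible.
For~$e^X\in T_0$, we have~$\eta_{e^X}(D^\kappa)=0$ if~$r>1$, and
\begin{equation*}
 \eta_{e^X}(D^\kappa)
 =\frac{A_G\bigl(E^\kappa/\sinh\frac\delta2\bigr)}{A_G(e^{\rho_G})}(X)
 \qquad\text{if~$r=1$.}\tag1
\end{equation*}
In both cases, as power series in~$X\in\ft$,
\begin{equation*}
 \eta_X(D^\kappa)=I^\kappa(-X)
 +2\int_M\At_X\bigl(TM,\nabla^0,\nabla\LC\bigr)\,\ch_X\bigl(V^\kappa M,\nabla^0\bigr)\;.
 \tag2
\end{equation*}
Setting~$X=0$ in~(2) gives~$\eta(D^\kappa)$.
\end{Theorem}

\begin{proof}
For~$r>1$, combine Theorem~\ref{FlowThm}, Lemma~\ref{FourierLem}
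and~\eqref{CompEq}.

Let~$r=1$. We have~$A_G(e^\mu)=\sign(\mu)A_G(e^{\gamma+\rho_G})$
for~$\mu\in\cL_\gamma$, and~$A_G(e^\mu)=0$ for singular~$\mu$. By
Theorem~\ref{FlowThm}, the distribution in Lemma~\ref{FourierLem} is
therefore~$\varepsilon A_G\bigl(\sum_{\mu\in\cL}\sign m(\mu)\,e^\mu\bigr)$. Away
from~$e^\delta=1$,
$$\sum_{\mu\in\cL}\sign m(\mu)\,e^\mu
 =\frac{e^{\alpha_+}}{1-e^\delta}-\frac{e^{\alpha_-}}{1-e^{-\delta}}
 =-\frac{E^\kappa}{\sinh\frac\delta2}\;.$$
This proves~(1) up to the factor~$-\varepsilon$. By Weyl's denominator formula,
the right hand side of~(1) equals~$I^\kappa+2J(f^\kappa)$. So~(1) and~(2) follow
from~\eqref{CompEq} once we know that~$\varepsilon=-1$.

Suppose that~$\varepsilon=1$. Since~$\eta_X(D^\kappa)$, $I^\kappa$ and the
Chern-Simons term are power series, \eqref{CompEq} shows that~$J(f^\kappa)$ is a
power series for every admissible~$\kappa$. Then~$\delta\,\pi_G\,J(f^\kappa)$
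vanishes on~$\fs$. But by~\eqref{JDef}, its restriction to~$\fs$ is
$$\prod_{\beta\in\Delta_G^+}\hat A(\beta_\fs)
 \sum_{w\in W_G,\ w\fs=\fs}\det(w|_\fs)\,e^{\sigma\circ w}\;.$$
After adding a suitable dominant weight of~$H$ to~$\kappa$, no~$w|_\fs\ne1$
fixes~$\sigma$, and this expression is not zero. Hence~$\varepsilon=-1$.
\end{proof}

\begin{Remark}
By Theorem~\ref{FlowThm} and Weyl's dimension formula, the spectral flow
contribution~$\sum_\gamma\dim V^\gamma\,
\bigl(\eta(\gm D^\kappa)-\eta(\gm\tilde D^\kappa)\bigr)$ itself vanishes
for~$r\ne1$. For~$r=1$, it is the finite sum
$$\sum_{\mu\in\cL}\bigl(\sign\<\mu,\delta\>-\sign m(\mu)\bigr)
 \prod_{\beta\in\Delta_G^+}\frac{\<\beta,\mu\>}{\<\beta,\rho_G\>}\;.$$
\end{Remark}

\section{The odd signature operator}\label{SignSect}

Let~$n$ be odd. The odd signature operator~$B$ acts on even forms, that is, on
sections of~$G\times_H(\Sigma\otimes\Sigma)$. It is not a sum of
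operators~$D^\kappa$, because the second factor also carries the Levi-Civita
connection. We determine its spectral flow from the behaviour of~$\eta_g(B)$ at
infinity in the complexified torus.

\subsection{Circle actions}
Let~$Y\in i\ft$ be such that~$iY$ is generic and generates a circle, scaled so
that the action on~$M$ has period~$2\pi$. This action has no fixpoints. The
mapping cylinder~$Z$ of~$M\to M/S^1$ is an oriented orbifold disc bundle with
boundary~$M$. If~$n=4k-1$ and~$e$ is its Euler class, then by the Thom
isomorphism, $\sign Z$ is the signature of
\begin{equation}\label{ZForm}
 a\longmapsto\int_{M/S^1}a^2\,e\qquad\text{on~$H^{2k-2}(M/S^1;\R)$.}
\end{equation}
The following lemma goes back to~\cite[Section~7]{AS} and~\cite{KR}.

\begin{Lemma}\label{LimitLem}
For~$z=e^u\in S^1$ of infinite order, $\eta_{e^{uY}}(B)$ is a rational function
of~$z$ with a finite limit at~$z=\infty$. If~$n\equiv3\bmod4$, this limit
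is~$-\sign Z$.
\end{Lemma}

\begin{proof}
By Ossa's theorem~\cite{O}, a positive multiple~$jM$ bounds a compact oriented
$S^1$-manifold~$N$. By~\cite{D}, $j\,\eta_{e^{uY}}(B)+\sign N$ is the fixpoint
contribution in the $G$-signature theorem for~$N$. This contribution is rational
in~$z$ and finite at infinity. If~$\dim N=4k$, its limit is~$\sum_F\sign F$,
where the fixed components~$F$ are oriented so that the normal weights are
positive.

Let~$N_0$ be the complement of an open tubular neighbourhood of the fixpoint
set. The boundary of the orbifold~$N_0\times_{S^1}D^2$ has signature zero. By
Novikov additivity, $\sign N-j\sign Z$ is therefore the sum of the signatures of
the weighted projective bundles~$P(\nu_F\oplus\C)\to F$. This sum is
again~$\sum_F\sign F$.
\end{proof}

\subsection{Evaluation of \texorpdfstring{$\eta(B)$}{eta(B)}}
If~$r=1$, put
\begin{align*}
 F_B&=\frac1{\#W_H}\sum_{w\in W_G}
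 \Bigl(\coth\frac\delta2\prod_{\beta\in\Phi}\coth\frac\beta2\Bigr)\circ w\\
 \text{and}\qquad
 I_B&=F_B-2J\Bigl(\prod_{\beta\in\Phi}\beta_\fs\coth\frac{\beta_\fs}2\Bigr)\;.
\end{align*}
If~$r>1$, put~$F_B=I_B=0$. As in~\cite{G3}, let~$\Lt_X$ be the Chern-Simons form
of~$\hat L_X=\hat A_X(TM)\ch_X(\mathcal S)$, where~$\mathcal S$ is the local
spinor bundle.

\begin{Theorem}\label{BThm}
There is a constant~$\tau$ such that~$\eta_{e^X}(B)=F_B(X)+\tau$
for~$e^X\in T_0$, and
$$\eta_X(B)=I_B(-X)+\tau+2\int_M\Lt_X\bigl(TM,\nabla^0,\nabla\LC\bigr)\;.$$
It is given as follows.
\begin{enumerate}
\item If~$n\equiv1$ or~$r\equiv3\bmod4$, then~$\tau=0$.
\item Let~$n=4k-1$ and~$r=1$. For any~$Y$ as above, let~$q_Y$ be the quadratic
form~$a\mapsto J(a^2)(Y)$ on the real $W_H$-invariant polynomials on~$i\fs$ of
degree less than~$k$. Then
$$\tau=\sign q_Y-\frac1{\#W_H}\sum_{w\in W_G}
 \sign\Bigl(\delta(wY)\prod_{\beta\in\Phi}\beta(wY)\Bigr)\;.$$
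\item If~$r>1$, then~$\eta(\gm B)=0$ for all~$\gamma\ne0$,
and~$\tau=\eta({}^0\!B)$ is the signature of~$B$ on the invariant even forms.
\end{enumerate}
\end{Theorem}

\begin{proof}
We first show that~$\eta_g(B)-F_B$ is a Laurent polynomial on~$T$, that is, a
finite linear combination of characters.
Write~$\Sigma=\bigoplus_jV^{\kappa_j}$
and~$\tilde B=\bigoplus_j\tilde D^{\kappa_j}$. The difference~$B-\tilde B$ is
bounded, so~\eqref{KostantEq} implies~$\eta(\gm B)=\eta(\gm\tilde B)$ for all but
finitely many~$\gamma$. For~$r>1$, the claim now follows from
Theorem~\ref{FlowThm} and Lemma~\ref{FourierLem}.

Let~$r=1$. For~$\psi$ in the span of the~$e^\mu$ with~$\mu\in\rho_G+\hat T$, put
$$P(\psi)=A_G\bigl(\psi\coth\tfrac\delta2\bigr)\big/A_G(e^{\rho_G})\;.$$
Choose~$\alpha_j\in\rho_G+\hat T$ restricting to~$\kappa_j+\rho_H$.
Since~$\coth\frac\delta2=-\sum_{l\in\Z}\sign(l)\,e^{l\delta}$ away
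from~$e^\delta=1$, Theorem~\ref{FlowThm} and Lemma~\ref{FourierLem} show
that~$\eta_g(B)\equiv P(\sum_je^{\alpha_j})$ modulo Laurent polynomials.
If~$\psi$ vanishes on~$\fs$, then it is divisible by~$e^\delta-1$,
and~$P(\psi)\equiv0$. By~\eqref{WeylEq}, the class of~$P(\psi)$ thus depends
only on~$A_H(\psi|_\fs)$. For
$$\psi=\frac1{\#W_H}\prod_{\beta\in\Phi_H}2\sinh\frac\beta2
 \prod_{\beta\in\Phi}2\cosh\frac\beta2\;,$$
we have~$A_H(\psi|_\fs)=A_H(e^{\rho_H})\,\chi^\Sigma
=\sum_jA_H(e^{\kappa_j+\rho_H})$ and~$P(\psi)=F_B$. This proves the claim.

By Lemma~\ref{LimitLem}, the Laurent polynomial~$\eta_g(B)-F_B$ stays bounded
at~$e^{uY}$ as~$u\to+\infty$, for a dense set of directions~$Y$. If it had a
non-zero exponent, one growing exponential would dominate on an open set of
directions. So it is a constant~$\tau$. The formula for~$\eta_X(B)$ now follows
in the same way as~\eqref{CompEq}. For~$r>1$, the finite
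sum~$\sum_\gamma\eta(\gm B)\chi_G^\gamma$ equals~$\tau$, which is~(3).

If~$n\equiv1\bmod4$, then~$B$ anticommutes with complex conjugation,
so~$\eta_{e^X}(B)$ is odd in~$X$. So is~$F_B$, because each summand
has~$\frac{n+1}2$ odd factors. Hence~$\tau=0$.

Now let~$n=4k-1$. Lemma~\ref{LimitLem} gives
\begin{equation}\label{TauEq}
 \tau=-\sign Z-\lim_{u\to\infty}F_B(uY)\;.
\end{equation}
Let~$g_1,\dots,g_{\rk G}$ be homogeneous generators of~$\R[i\ft]^{W_G}$. The
Borel construction of the circle action is the pullback of~$BH\to BG$ to~$BS^1$.
So by Cartan's model~\cite{C}, the algebra~$H^*(M/S^1;\R)=H^*_{S^1}(M;\R)$ is
the Koszul homology of the elements
$$g_j|_\fs-g_j(yY)\;\in\;\R[i\fs]^{W_H}[y]\;.$$
They generate an ideal of finite codimension in a polynomial ring in~$\rk H+1$
variables. Hence the largest Koszul degree with non-zero homology is~$r-1$, and
by Poincar\'e duality this is the Koszul degree of the fundamental class. The
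class~$e=\pm y$ has Koszul degree zero, and classes of even degree have even
Koszul degree. If~$r\equiv3\bmod4$, the form~\eqref{ZForm} thus pairs each
Koszul degree~$l$ only with~$r-1-l\ne l$. Its signature vanishes, which
completes~(1).

If~$r=1$, only Koszul degree zero occurs. Every class in~$H^{2k-2}_{S^1}(M)$ is
then represented by~$\sum_{l<k}y^{k-1-l}(a_l)_X$, where~$X=-yY$
and~$a_l\in\R[i\fs]^{W_H}$ is homogeneous of degree~$l$. Put~$a=\sum a_l$
and~$y=1$, and let~$\bar a$ be a basic form in the same class.
Then~$a_X^2-\bar a^2=d_X\beta$ with~$\beta$ of degree less than~$n$. By
Proposition~\ref{BottProp}, \eqref{StokesEq} and localisation on~$Z$,
$$q_Y(a)=-\int_M\Theta_X\,\bar a^2=\int_{M/S^1}\frac{\bar a^2}{1+e}
 =-\int_{M/S^1}\bar a^2\,e\;.$$
So~$\sign q_Y=-\sign Z$, and~\eqref{TauEq} becomes~(2).
\end{proof}

\subsection{The Kreck-Stolz invariant}
Assume that~$n=4k-1\ge7$, that~$\kappa=0$ is admissible, that~$M$ is not flat,
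and that the real Pontrijagin classes of~$M$ vanish. Let~$D$ be the untwisted
Dirac operator. With~$t_k^{-1}=2^{2k+1}(2^{2k-1}-1)$, the
polynomial~$\hat A_k+t_kL_k$ is a sum~$\sum_lP_lP'_l$ of products of Pontrijagin
polynomials of positive degree. Choose forms with~$d\beta_l=P_l(\nabla\LC)$. Up
to the choice of sign, for which we follow~\cite{GKS}, the invariant
of~\cite{KS} is
$$s(M)=\frac{\eta(D)}2+t_k\,\eta(B)-\sum_l\int_M\beta_l\,P'_l(\nabla\LC)\;.$$
Regard~$P_l$ and~$P'_l$ as $W_H$-invariant polynomials via the isotropy
representation. Since~$P_l$ vanishes in cohomology, \cite{C}
gives~$P_l=\sum_jg_j|_\fs\,b_{lj}$ with homogeneous $W_H$-invariant
polynomials~$b_{lj}$.

\begin{Corollary}\label{KSCor}
Under these assumptions,
$$s(M)=\frac{I^0(0)}2+t_k\bigl(I_B(0)+\tau\bigr)
 +\sum_l\Bigl(J(P_lP'_l)-\sum_jg_j\,J(b_{lj}P'_l)\Bigr)\;,$$
where the last sum is a constant function on~$\ft$. If~$r>1$,
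then~$s(M)=t_k\tau$.
\end{Corollary}

\begin{proof}
As in~\cite{GKS}, replacing~$\nabla\LC$ by~$\nabla^0$ in the last term of~$s(M)$
cancels the Chern-Simons terms in Theorems~\ref{MainThm} and~\ref{BThm}; note
that~$2\hat L$ and~$L_k$ agree in degree~$4k$. The $G$-bundle associated
to~$G\to M$ is~$M\times G$, and comparison with its trivial connection shows
that~$(g_j|_\fs)_X-g_j(-X)$ is equivariantly exact. Hence
$$(P_l)_X-\sum_jg_j(-X)\,(b_{lj})_X=d_X\beta_{l,X}$$
for a homogeneous equivariant form~$\beta_{l,X}$,
and~$d\beta_{l,0}=P_l(\nabla^0)$. For degree reasons,
$\int_M\beta_{l,X}(P'_l)_X$ does not depend on~$X$. Evaluate it
by~\eqref{StokesEq} and Proposition~\ref{BottProp}.
\end{proof}

\section{Examples}\label{ExSect}

We illustrate the formulas in dimension seven, and then show that neither the
Chern-Simons term nor~$\tau$ has to vanish in higher corank.

\subsection{Seven-dimensional spaces}\label{SevenSect}
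Let~$G=\SU(3)$ with fundamental weights~$\varpi_1$, $\varpi_2$. Let~$H=S$ be the
circle with~$i\fs^*=\R\,(j\varpi_1+\varpi_2)$, where~$j\ge3$. For~$b\ge0$,
take~$\gamma=j(b+1)\varpi_1+b\varpi_2$ and~$\kappa=(\gamma+\rho_G)_\fs$.
Then~$\gamma+3t\rho_G\in i\fs^*$ precisely for~$3t=\frac j{j-1}$. If~$j=3$, we
get~$\ker D^\kappa=V^\gamma$. If~$j\ge4$, an eigenvalue of
multiplicity~$\dim V^\gamma$ changes sign between~$\tilde D^\kappa$
and~$D^\kappa$. So crossings of arbitrarily large multiplicity occur on a fixed
Aloff-Wallach space.

For the Berger space~$\SO(5)/\SO(3)$, take~$\Phi_H=\{x_2\}$,
$\Phi=\{x_1,x_1\pm x_2\}$ and~$\delta=x_1-2x_2$ as in~\cite{GKS}.
For~$\kappa=0$ we find~$E^0=e^{x_2/2}$. The form~$q_Y$ lives on the constants,
and
$$J(1)=\frac{10}{(x_1^2-4x_2^2)(4x_1^2-x_2^2)}\;.$$
At~$Y=(3,1)$, this gives~$\tau=1-2=-1$.
Here~$\hat A_2+t_2L_2=p_1^2/896$
and~$p_1=\frac{14}5(x_1^2+x_2^2)|_\fs$. Corollary~\ref{KSCor} yields
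$$s(M)=-\frac12\cdot\frac{12923}{281250}-\frac1{224}\cdot\frac{4817}{140625}
 -\frac{49}{50000}=-\frac{27}{1120}\;.$$
This is the value found in~\cite{GKS}, now obtained without any eigenvalue.

\subsection{Spaces of corank five}

\begin{Proposition}\label{CSProp}
There is a four-dimensional torus~$S\subset\SU(2)^9$ such that
on~$M=\SU(2)^9/S$, the invariant~$\eta(D^\kappa)$ is a polynomial of degree
exactly four in~$\kappa$. In particular, it does not always vanish.
\end{Proposition}

\begin{proof}
Identify each factor of~$\fg$ with~$(\R^3,\times)=\fq_i\oplus\R z_i$,
where~$|z_i|=1$. In the basis~$(z_i)$ of~$\ft$, let~$\fs$ consist of the vectors
$$(y_1,\,y_2,\,y_3,\,y_4,\,y_1+y_2,\,y_1+y_3,\,y_1+y_4,\,y_2+y_3,\,y_2+y_4)\;.$$
Write~$z_i=s_i+a_i\in\fs\oplus\fa$. The squares of the nine coordinates are
linearly independent on~$\fs$. So the endomorphisms~$s_is_i^T$ span a hyperplane
in the space~$\Sym(\fs)$ of symmetric endomorphisms, and their sum is the
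identity.

Let~$\theta=\sum(\theta_i+\xi_iz_i)$ be the Maurer-Cartan form,
where~$\theta_i$ has values in~$\fq_i$. Put~$\omega_i=-d\xi_i$
and~$\zeta_i=\<\theta,a_i\>$. Then~$\nabla\LC=\nabla'+U$ with
\begin{gather*}
 \nabla'=\nabla^0+\tfrac12\ad\theta_\fa\;,\qquad
 U=\tfrac12\sum[\theta_i,\,\cdot\,]_\fm\;,\\
 \text{and}\qquad
 U'=d^{\nabla'}U=-\tfrac14\sum\zeta_i\,\bigl[[z_i,\theta_i],\,\cdot\,\bigr]_\fm\;.
\end{gather*}
By Theorem~\ref{MainThm}, $\eta(D^\kappa)$ is the Chern-Simons term, so it is a
polynomial in~$\kappa$. Only forms with five factors~$\zeta_i$ contribute to the
integral. The curvatures of~$\nabla^0$ and~$\nabla'$ are linear in
the~$\omega_i$, so the passage from~$\nabla^0$ to~$\nabla'$ contributes nothing.

The connection~$\nabla'+xU$ has curvature~$R_x=R'+xU'+x^2U^2$. The operators~$U$
and~$U'$ interchange~$\fa$ and~$\fq$, while~$R'$ kills~$\fa$ and preserves
each~$\fq_i$. In the trace of a word in~$U$, $U'$ and~$R'$, the letters~$U$
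and~$U'$ therefore pair up into paths~$\fa\to\fq_i\to\fa$. A path with two
letters~$U'$ vanishes since~$\zeta_i^2=0$.
From~$[v,[v',z_i]]=-\<v,v'\>z_i$ for~$v$, $v'\in\fq_i$, we get
$$U^2|_\fa=0\;,\qquad UU'|_\fa=U'U|_\fa=c_0N\;,\qquad
 N=\sum\zeta_i\,\omega_i\,a_ia_i^T\;,$$
with~$c_0\ne0$.

Thus a non-zero term of~$\At(TM,\nabla',\nabla\LC)$ with five letters~$U'$ has
degree at least~$15$. In degree~$15$, it is a product of traces~$\tr N^l$. These
vanish for even~$l>0$ because~$N$ is odd. So only~$\int_0^1\tr(UR_x^7)\,dx$
contributes, and its coefficient in~$\At$ is a non-zero multiple of the
Bernoulli number~$B_8$. Cyclic permutations cause no signs in odd total degree.
Hence every word in five letters~$U$ and five letters~$U'$ has as its trace a
non-negative multiple of~$c_0^5\tr N^5$. The multiple is positive for the
word~$U\,U'U'\,U^2\,U'U'\,U^2\,U'$, which occurs in~$UR_x^7$.
Write~$\kappa=i\<v,\,\cdot\,\>$ with~$v\in\fs$. Since~$\dim M=23$, it follows
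that~$\eta(D^\kappa)$ has degree at most four, and that its quartic part is a
non-zero multiple of
$$\int_M\tr N^5\wedge\Bigl(\sum\<v,s_i\>\,\omega_i\Bigr)^4\;.$$

Multiply the integrand by the volume form~$\bigwedge_{b=1}^4(\sum\xi_is_i)_b$
of~$\fs$, where the index~$b$ refers to an orthonormal basis. We may then
replace~$\zeta_i$ by~$\xi_i$. As~$\<a_i,a_j\>=-\<s_i,s_j\>$ for~$i\ne j$, the
result is~$-4!\,\omega_1\cdots\omega_9\wedge Q^*\Psi$, where
$$Q=\sum\xi_i\,s_is_i^T\colon\ft\to\Sym(\fs)\qquad\text{and}\qquad
 \Psi=\tr(dA)^5\wedge\bigwedge_{b=1}^4(dA\,v)_b\;.$$
Let~$v\ne0$. In~$\Psi$, we may replace~$\tr(dA)^5$ by the same expression for
the block of~$A$ in~$\Sym(v^\perp)$. This is a volume form on the traceless
symmetric $3\times3$ matrices, namely the standard generator
of~$H^5(\SU(3)/\SO(3);\R)$, and it annihilates the identity. So~$\Psi$ is a
non-zero $9$-form on the ten-dimensional space~$\Sym(\fs)$, with kernel spanned
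by~$|v|^2-vv^T$. Hence~$Q^*\Psi\ne0$ whenever~$vv^T$ is not in the
hyperplane~$Q(\ft)$. Such vectors~$v$ exist because the~$vv^T$
span~$\Sym(\fs)$. Finally, the admissible weights form a translate of a lattice,
on which a non-zero polynomial cannot vanish.
\end{proof}

\begin{Proposition}\label{TauProp}
Let~$M=\bigl((S^3)^5\times(S^5)^5\bigr)/T^5$, where~$(t_i)_{i\in\Z/5}$ acts on
the $i$-th $S^3$ by the scalar~$t_i$ and on the $i$-th $S^5$
by~$t_{i-1}t_it_{i+1}$. Then~$M$ is a homogeneous space
of~$\SU(2)^5\times\SU(3)^5$ with~$n=35$ and~$r=5$, and~$\tau$ is odd.
\end{Proposition}

\begin{proof}
The isotropy group~$H$ is an extension of~$T^5$ by~$\SU(2)^5$, so~$r=5$. By
Theorem~\ref{BThm}~(3) and Hodge theory,
$$\tau\equiv\dim(\Sigma\otimes\Sigma)^H-\dim H^{\mathrm{even}}(M)\mod2\;.$$
Since~$S$ acts trivially on~$\fa$, all weight multiplicities of~$\Sigma$ are
divisible by four. The same then holds for the multiplicities of its irreducible
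summands, so the first term is even.

The space~$M$ is a fibre product of five $S^5$-bundles over~$(S^2)^5$, with
Euler classes~$\pm(x_{i-1}+x_i+x_{i+1})^3=\pm6\,x_{i-1}x_ix_{i+1}$. Its
cohomology is therefore that of
$$\R[x_i]/(x_i^2)\otimes\Lambda[y_i]\;,\qquad dy_i=x_{i-1}x_ix_{i+1}\;.$$
Thus~$\dim H^{\mathrm{even}}(M)=2^9-\rk d$, and~$\rk d$ is the rank of the
pairing~$\int a\,db$, which is symmetric up to sign on homogeneous elements.
Grade the algebra by the multidegree~$\mathbf m\in\Z^5$, where~$y_i$ has the
multidegree of~$dy_i$, and by the number~$l$ of factors~$y_i$. The pairing
matches~$(\mathbf m,l)$ with~$((4,\dots,4)-\mathbf m,6-l)$. Modulo two, its rank
is thus its rank on the piece~$((2,\dots,2),3)$.

This piece has one basis monomial for each triple of~$y_i$ whose indices are not
consecutive, so it has dimension five. Two of these monomials pair to~$\pm1$ if
their triples cover~$\Z/5$, and to zero otherwise. The resulting matrix is a
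signed adjacency matrix of a pentagon. It is symmetric, because the elements
have odd degree, and its determinant is~$\pm2$. So the rank is five, and~$\tau$
is odd.
\end{proof}

\begin{thebibliography}{GKS}

\bibitem[AA]{AA} S. Afentoulidis-Almpanis,
{\em Noncubic Dirac operators for finite dimensional modules},
arXiv:2209.12033.

\bibitem[Al]{Al} A. Aleshin,
{\em The Crowley--Nordstr\"om invariants of $G_2$-structures on Aloff--Wallach
spaces}, arXiv:2604.04605.

\bibitem[APS]{APS} M. F. Atiyah, V. K. Patodi, I. M. Singer,
{\em Spectral asymmetry and Riemannian geometry~I},
Math. Proc. Cambridge Philos. Soc. 77 (1975), 43--69.

\bibitem[AS]{AS} M. F. Atiyah, I. M. Singer,
{\em The index of elliptic operators~III},
Ann. of Math. 87 (1968), 546--604.

\bibitem[BGV]{BGV} N. Berline, E. Getzler, M. Vergne,
{\em Heat kernels and Dirac operators}, Springer, 1992.

\bibitem[C]{C} H. Cartan,
{\em La transgression dans un groupe de Lie et dans un espace fibr\'e
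principal}, Colloque de topologie (espaces fibr\'es), Bruxelles 1950, 57--71.

\bibitem[D]{D} H. Donnelly,
{\em Eta invariants for $G$-spaces},
Indiana Univ. Math. J. 27 (1978), 889--918.

\bibitem[FHT]{FHT} D. S. Freed, M. J. Hopkins, C. Teleman,
{\em Loop groups and twisted $K$-theory~II},
J. Amer. Math. Soc. 26 (2013), 595--644.

\bibitem[G1]{G1} S. Goette,
{\em Equivariant $\eta$-invariants on homogeneous spaces},
Math. Z. 232 (1999), 1--42.

\bibitem[G2]{G2} S. Goette,
{\em Equivariant $\eta$-invariants and $\eta$-forms},
J. reine angew. Math. 526 (2000), 181--236.

\bibitem[G3]{G3} S. Goette,
{\em Eta invariants of homogeneous spaces},
Pure Appl. Math. Q. 5 (2009), 915--946; arXiv:math/0203269.

\bibitem[G4]{G4} S. Goette,
{\em Computations and applications of $\eta$ invariants}, arXiv:1011.4766.

\bibitem[GKS]{GKS} S. Goette, N. Kitchloo, K. Shankar,
{\em Diffeomorphism type of the Berger space $\SO(5)/\SO(3)$},
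Amer. J. Math. 126 (2004), 395--416.

\bibitem[Ka]{Ka} J. Kalkman,
{\em Cohomology rings of symplectic quotients},
J. reine angew. Math. 458 (1995), 37--52.

\bibitem[KR]{KR} K. Kawakubo, F. Raymond,
{\em The index of manifolds with toral actions and geometric interpretations of
the $\sigma(\infty,(S^1,M^n))$ invariant of Atiyah and Singer},
Invent. Math. 15 (1972), 53--66.

\bibitem[Ko]{Ko} B. Kostant,
{\em A cubic Dirac operator and the emergence of Euler number multiplets of
representations for equal rank subgroups},
Duke Math. J. 100 (1999), 447--501.

\bibitem[KS]{KS} M. Kreck, S. Stolz,
{\em Nonconnected moduli spaces of positive sectional curvature metrics},
J. Amer. Math. Soc. 6 (1993), 825--850.

\bibitem[L]{L} G. D. Landweber,
{\em Harmonic spinors on homogeneous spaces},
Represent. Theory 4 (2000), 466--473.

\bibitem[MZ]{MZ} S. Mehdi, R. Zierau,
{\em The Dirac cohomology of a finite dimensional representation},
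Proc. Amer. Math. Soc. 142 (2014), 1507--1512.

\bibitem[O]{O} E. Ossa,
{\em Fixpunktfreie $S^1$-Aktionen}, Math. Ann. 186 (1970), 45--52.

\bibitem[Sl]{Sl} S. Slebarski,
{\em The Dirac operator on homogeneous spaces and representations of reductive
Lie groups~I, II}, Amer. J. Math. 109 (1987), 283--301, 499--520.

\end{thebibliography}
\end{document}
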